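\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=30mm]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\dn}{\partial_{\boldsymbol n}}
\newcommand{\Hn}{H^2_{\boldsymbol n}(\Omega)}
\newcommand{\mean}[1]{\langle #1\rangle_\Omega}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\title{Well-posedness of a Cahn--Hilliard--Swift--Hohenberg system with singular potentials:\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

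\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of the well-posedness theorem of Garcke, Lam, N\"urnberg and Signori for a Cahn--Hilliard--Swift--Hohenberg system with a logarithmic or an obstacle potential. The potential is never regularized, and both cases are treated together. Minimizing the energy at discrete times leads to a single convex inequality. One test function in this inequality gives the spatial regularity of the solution, and another gives the integrability of the logarithms. Existence is obtained under the original hypotheses. The uniqueness and stability assertions need three amendments, and explicit examples show that they are false without them.
\end{abstract}

\section{Introduction}

Mixtures of two polymers and a solvent can develop structure on two length scales: large domains, as described by the Cahn--Hilliard equation \cite{CH}, and fine stripes and spots, as described by the Swift--Hohenberg equation \cite{SH}. Mart\'inez-Agust\'in et al.~\cite{Martinez} coupled the two equations to model porous polymeric materials. Garcke, Lam, N\"urnberg and Signori \cite{GLNS} added singular potentials, which keep the volume fractions between $0$ and $1$. The present work concerns their main result, the well-posedness theorem \cite[Thm.~2.1]{GLNS}.

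The mixture occupies a bounded domain $\Omega\subset\RR^d$, $d\in\{2,3\}$. Its state is a pair $u=(\phi,\psi)$, in terms of which the three volume fractions are
\[
p_1(u)=\tfrac12(1+\phi-\psi),\qquad p_2(u)=\tfrac12(1-\phi-\psi),\qquad p_3(u)=\psi .
\]
They sum to one, and they are non-negative exactly on the closed triangle $\KK\subset\RR^2$ with vertices $(\pm1,0)$ and $(0,1)$. For constants $\eps,\lambda>0$ and $\omega,\sigma\in\RR$, the free energy is
\begin{equation}\label{energy}
E(u)=\int_\Omega \frac\eps2|\nabla\phi|^2+\frac\lambda2\big|(\Delta+\omega^2)(\psi-\tfrac12)\big|^2+F(u)-\sigma\nabla\phi\cdot\nabla\psi\,dx .
\end{equation}
Here $F=F_0+F_1$, where $F_1$ is a regular, possibly non-convex function and
\begin{equation}\label{F0}
F_0=\frac\theta2\sum_{i=1}^3p_i\ln p_i\ \text{ on }\KK,\qquad F_0=+\infty\ \text{ outside }\KK ,
\end{equation}
with $0\ln0=0$. The case $\theta>0$ is the \emph{logarithmic potential}, and $\theta=0$ is the \emph{obstacle potential}. With $T>0$ and $Q=\Omega\times(0,T)$, the system reads
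\begin{subequations}\label{CHSH}
\begin{alignat}{2}
\pd_t\phi&=\Delta\mu,\qquad \mu=-\eps\Delta\phi+F_{,\phi}(u)+\sigma\Delta\psi&&\text{in }Q,\\
\pd_t\psi&=-z,\qquad z=\lambda(\Delta+\omega^2)^2(\psi-\tfrac12)+F_{,\psi}(u)+\sigma\Delta\phi\quad&&\text{in }Q,\\
\dn\phi&=\dn\mu=\dn\psi=\dn\Delta\psi=0&&\text{on }\pd\Omega\times(0,T),\\
u(0)&=u_0=(\phi_0,\psi_0)&&\text{in }\Omega.
\end{alignat}
\end{subequations}
As for related problems \cite{CMP,MZ}, the equations for $\mu$ and $z$ are understood as a variational inequality.

The only proof of well-posedness known to us is that of \cite{GLNS}. It replaces $F_0$ by smooth potentials, solves the resulting systems by a Galerkin method, and bounds the derivatives of these potentials uniformly in $L^1$. After passing to the limit, it recovers the constraint $u\in\KK$ by a penalization estimate and the variational inequality by a monotonicity argument. The obstacle potential is handled by a second approximation.

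We avoid all of these steps by using that $F_0$, unlike its derivative, is bounded and continuous on $\KK$. We minimize the energy itself at discrete times and pass to the limit in an inequality, \eqref{main} below, that contains $F_0$ but not its derivative. Testing this inequality with $(I-\delta\Delta)^{-1}u$ gives the spatial regularity. Testing it in the direction of the barycentre of $\KK$ gives the integrability of the logarithms.

The individual tools are classical. The time discretization is De Giorgi's scheme of minimizing movements \cite{DG}, used for Cahn--Hilliard systems in, e.g., \cite{Garcke}. Singular Cahn--Hilliard potentials were treated by convex analysis in \cite{AW,KNP}, and a different approach without regularization is given in \cite{Li}. Bounding the mean of $\mu$ with constant test functions is familiar from the double obstacle problem, cf.~\cite{BE}. Testing a variational inequality with a resolvent goes back to Brezis and Stampacchia \cite{BS}. The accompanying Jensen inequality is of the type used in \cite{BStr}, and the flow interchange technique \cite{MMS} is a close relative. From \cite{GLNS} we take the use of convex combinations as test functions and the Gronwall argument for uniqueness. Our contribution is the combination of these tools into a short proof, together with the corrections listed in Remark~\ref{rem:amend}.

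Section~\ref{sec:main} rewrites the energy and states the theorem, Section~\ref{sec:analysis} contains the proof, and Section~\ref{sec:ex} shows that the corrections cannot be omitted.

\section{Energy splitting, main assumptions and results}\label{sec:main}

\subsection{Notation}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, also for vector-valued functions, and $\mean{\cdot}$ for the mean value. The symbol $D$ denotes the gradient of a function on $\KK$, and $\Hn=\{h\in H^2(\Omega):\dn h=0\}$.

Let $\Omega$ be convex or of class $C^{1,1}$. Then the Neumann Laplacian has domain $\Hn$, and $\|h\|_{H^2}\le C(\|h\|+\|\Delta h\|)$ on this space \cite[Thms.~2.4.2.7, 3.2.1.3]{Grisvard}. Apart from textbook facts, this is the only result we quote. Let $(e_k)$ be an orthonormal basis of $L^2(\Omega)$ consisting of Neumann eigenfunctions, $-\Delta e_k=\alpha_ke_k$ with $\alpha_k\ge0$, and put $h_k=(h,e_k)$. Then $h\in H^1(\Omega)$ if and only if $\sum\alpha_kh_k^2<\infty$, and $h\in\Hn$ if and only if $\sum\alpha_k^2h_k^2<\infty$. We equip $\VV=H^1(\Omega)\times\Hn$ with the equivalent norm
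\[
\|u\|_\VV^2=\sum_k(1+\alpha_k)\phi_k^2+(1+\alpha_k^2)\psi_k^2 .
\]
For $h\in H^1(\Omega)^*$ with $\langle h,1\rangle=0$, let $\NN h\in H^1(\Omega)$ be the function with zero mean such that $(\nabla\NN h,\nabla\chi)=\langle h,\chi\rangle$ for all $\chi\in H^1(\Omega)$. For $w=(h,g)$ we set $\|w\|_*^2=\|\nabla\NN h\|^2+\|g\|^2$. Since $\|h\|^2=(\nabla\NN h,\nabla h)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{interp}
\|w\|^2\le\|w\|_*\|w\|_\VV\qquad\text{for }w=(h,g)\in\VV\text{ with }\mean h=0 .
\end{equation}

\subsection{Splitting of the energy}

Let $\beta=1+4\sigma^2/\lambda+4\lambda\omega^4$. For $u=(\phi,\psi)$ and $v=(\zeta,\eta)$ in $\VV$, define
\begin{align*}
a(u,v)&=(\nabla(\eps\phi-\sigma\psi),\nabla\zeta)+\lambda(\Delta\psi,\Delta\eta)-(\nabla(2\lambda\omega^2\psi+\sigma\phi),\nabla\eta)+\beta(u,v),\\
G(u)&=F_1(u)+\tfrac12\lambda\omega^4(\psi-\tfrac12)^2-\tfrac12\beta|u|^2 .
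\end{align*}
Then $E(u)=\frac12a(u,u)+\int_\Omega F_0(u)+G(u)\,dx$. The form $a$ is symmetric and diagonal in the eigenbasis:
\[
a(u,v)=\sum_ku_k\cdot M(\alpha_k)v_k,\qquad
M(\alpha)=\begin{pmatrix}\eps\alpha+\beta&-\sigma\alpha\\-\sigma\alpha&\lambda\alpha^2-2\lambda\omega^2\alpha+\beta\end{pmatrix}.
\]
Young's inequality gives $2|\sigma\alpha rs|\le\frac{4\sigma^2}\lambda r^2+\frac\lambda4\alpha^2s^2$ and $2\lambda\omega^2\alpha\le\frac\lambda4\alpha^2+4\lambda\omega^4$. With $c_0=\min\{1,\eps,\lambda/2\}$ we thus have, for all $\alpha\ge0$ and $\xi=(r,s)\in\RR^2$,
\begin{equation}\label{coercive}
\xi\cdot M(\alpha)\xi\ge c_0\big((1+\alpha)r^2+(1+\alpha^2)s^2\big).
\end{equation}
In particular $a(u,u)\ge c_0\|u\|_\VV^2$. If $\Delta\psi\in H^1(\Omega)$, then $(\Delta\psi,\Delta\eta)=-(\nabla\Delta\psi,\nabla\eta)$, and we use this identity to extend $a(u,\cdot)$ continuously to $H^1(\Omega)^2$.

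\subsection{Assumptions and main results}

The hypotheses of \cite{GLNS} are the following.
\begin{enumerate}[label=(A\arabic*),ref=A\arabic*]
\item\label{A1} The bounded domain $\Omega\subset\RR^d$, $d\in\{2,3\}$, is convex or of class $C^{1,1}$.
\item\label{A2} $F_0$ is given by \eqref{F0} with $\theta\ge0$, and $F_1\in C^1(\KK)$.
\item\label{A3} $u_0\in\VV$, $u_0\in\KK$ a.e.~in $\Omega$, and $m:=\mean{\phi_0}\in(-1,1)$.
\end{enumerate}
For uniqueness we also use the following condition, which holds if $DF_1$ is Lipschitz.
\begin{enumerate}[label=(A\arabic*),ref=A\arabic*,start=4]
\item\label{A4} There is $L\ge0$ with $(DF_1(\xi)-DF_1(\xi'))\cdot(\xi-\xi')\ge-L|\xi-\xi'|^2$ for all $\xi,\xi'\in\KK$.
\end{enumerate}

\begin{defn}[Admissible function pair]
A pair $v\in L^2(0,T;H^1(\Omega)^2)$ is admissible if $v\in\KK$ a.e.~in $Q$ and, when $\theta>0$, also $\ln p_i(v)\in L^1(Q)$ for $i=1,2,3$.
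\end{defn}

\begin{defn}[Variational solution]\label{def:sol}
We call $(\phi,\psi,\mu,z)$ a variational solution of \eqref{CHSH} if, with $u=(\phi,\psi)$, the following hold.
\begin{enumerate}[label=(\roman*)]
\item $u\in L^\infty(0,T;\VV)\cap H^1(0,T;H^1(\Omega)^*\times L^2(\Omega))$, $\mu\in L^2(0,T;H^1(\Omega))$, $z\in L^2(Q)$, and
\begin{equation}\label{reg}
\phi\in L^2(0,T;\Hn),\qquad\Delta\psi\in L^2(0,T;H^1(\Omega)).
\end{equation}
\item $u(0)=u_0$.
\item For a.e.~$t$, we have $\pd_t\psi=-z$ and $\langle\pd_t\phi,\chi\rangle+(\nabla\mu,\nabla\chi)=0$ for all $\chi\in H^1(\Omega)$.
\item The pair $u$ is admissible, and for every admissible $v=(\zeta,\eta)$ and a.e.~$t$,
\begin{equation}\label{VI}
\begin{aligned}
0\le{}&\big(F_{,\phi}(u)-\mu,\zeta-\phi\big)+\big(\nabla(\eps\phi-\sigma\psi),\nabla(\zeta-\phi)\big)\\
&+\big(F_{,\psi}(u)-z+2\lambda\omega^2\Delta\psi+\lambda\omega^4(\psi-\tfrac12),\eta-\psi\big)\\
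&-\big(\nabla(\lambda\Delta\psi+\sigma\phi),\nabla(\eta-\psi)\big),
\end{aligned}
\end{equation}
where $DF_0$ is read as $0$ if $\theta=0$.
\end{enumerate}
\end{defn}

This is \cite[Def.~2.2]{GLNS}, except that the coupling term $\sigma\nabla\phi\cdot\nabla(\eta-\psi)$ is misprinted there as $\sigma\nabla\psi\cdot\nabla(\eta-\psi)$. The form above is the one that corresponds to \eqref{CHSH} and that the uniqueness proof of \cite{GLNS} uses. For $\theta>0$, the terms containing $DF_0(u)\in L^1(Q)^2$ are integrals against bounded functions. In our notation, \eqref{VI} becomes
\begin{equation}\label{VI2}
a(u,v-u)+(DF_0(u),v-u)\ge(f,v-u),\qquad f:=(\mu,z)-DG(u).
\end{equation}

\begin{thm}[Well-posedness of variational solutions]\label{thm}
Assume \eqref{A1}--\eqref{A3}.
\begin{enumerate}[label=(\alph*)]
\item The system \eqref{CHSH} has a variational solution.
\item Assume also \eqref{A4}. Then $\phi$, $\psi$, $z$ and $\nabla\mu$ are unique, and for the logarithmic potential so is $\mu$. Let $(\hat\phi,\hat\psi)$ be the difference of two variational solutions whose initial data $u_{0,1}$, $u_{0,2}$ satisfy \eqref{A3}, and let $\hat m=\mean{\hat\phi_0}$. Then
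\begin{equation}\label{cts}
\begin{aligned}
&\sup_{t\in[0,T]}\Big(\|\nabla\NN(\hat\phi-\mean{\hat\phi})(t)\|^2+\|\hat\psi(t)\|^2\Big)+\int_0^T\|\hat\phi\|_{H^1}^2+\|\hat\psi\|_{H^2}^2\,dt\\
&\qquad\le C_1\Big(\|\nabla\NN(\hat\phi_0-\hat m)\|^2+\|\hat\psi_0\|^2\Big)+C_2|\hat m| .
\end{aligned}
\end{equation}
The constant $C_1$ depends only on $\Omega$, $T$, $F$, $\eps$, $\lambda$, $\omega$ and $\sigma$. The constant $C_2$ depends in addition on upper bounds for $\|u_{0,i}\|_\VV$ and $(1-|\mean{\phi_{0,i}}|)^{-1}$, $i=1,2$.
\end{enumerate}
\end{thm}

\begin{remark}\label{rem:amend}
Theorem~\ref{thm} differs from the printed statement of \cite[Thm.~2.1]{GLNS} in three points. In each of them that statement is false, as Section~\ref{sec:ex} shows.
\begin{enumerate}[label=(\roman*)]
\item Condition \eqref{A4} is not listed there. However, the uniqueness proof in \cite[Sec.~3.2]{GLNS} uses the stronger property that $DF_1$ is Lipschitz on $\KK$.
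\item The term $C_2|\hat m|$ is missing there. For data of equal mass, \eqref{cts} is exactly the estimate of \cite{GLNS}.
\item Uniqueness is asserted there for the whole quadruple. For the obstacle potential, $\mean\mu$ need not be unique.
\end{enumerate}
\end{remark}

\section{Mathematical analysis}\label{sec:analysis}

\subsection{Existence of variational solutions}\label{sec:exist}

Throughout, $\theta\ge0$. The function $F_0$ is convex on $\KK$, and $F_0$, $G$, $DG$ are continuous, hence bounded, on $\KK$. In this subsection, $C$ denotes constants that depend only on the quantities allowed for $C_2$ in Theorem~\ref{thm}.

\subsubsection{Approximation scheme}

Consider the convex sets
\[
\CC=\{v\in\VV:v\in\KK\text{ a.e.~in }\Omega\},\qquad\CC_m=\{(\zeta,\eta)\in\CC:\mean\zeta=m\}.
\]
Let $\tau=T/N$ and $u^0=u_0$. For $n=1,\dots,N$, choose $u^n=(\phi^n,\psi^n)$ to minimize
\begin{equation}\label{min}
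E(v)+\frac1{2\tau}\|v-u^{n-1}\|_*^2\qquad\text{over }v\in\CC_m .
\end{equation}
A minimizer exists. Indeed, $E(v)\ge\frac{c_0}2\|v\|_\VV^2-C$ on $\CC$, so a minimizing sequence has a subsequence that converges weakly in $\VV$, strongly in $L^2(\Omega)^2$ and a.e. Its limit lies in $\CC_m$. Along this subsequence $a(v,v)$ is lower semicontinuous and all other terms converge.

Set $\mu_0^n=-\NN(\phi^n-\phi^{n-1})/\tau$ and $z^n=-(\psi^n-\psi^{n-1})/\tau$, and define on $\CC$ the convex functional
\[
\Lambda(v)=a(u^n,v-u^n)+\int_\Omega F_0(v)-F_0(u^n)\,dx-\big((\mu_0^n,z^n)-DG(u^n),v-u^n\big).
\]
For $v\in\CC_m$ and $\kappa\in(0,1]$, compare $u^n$ with $u^n+\kappa(v-u^n)$ in \eqref{min}. By convexity, the increment of $F_0$ is at most $\kappa(F_0(v)-F_0(u^n))$, and the other terms are differentiable in $\kappa$. Dividing by $\kappa$ and letting $\kappa\to0$ shows that $\Lambda\ge0$ on $\CC_m$.

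Next we remove the mass constraint. Let $\ell(v)=\int_\Omega\zeta-\phi^n\,dx$ for $v=(\zeta,\eta)$. If $v^\pm\in\CC$ and $\ell(v^-)<0<\ell(v^+)$, then the segment from $v^-$ to $v^+$ meets $\CC_m$. Convexity of $\Lambda$ gives $\ell(v^+)\Lambda(v^-)-\ell(v^-)\Lambda(v^+)\ge0$, that is,
\begin{equation}\label{slopes}
\frac{\Lambda(v^-)}{\ell(v^-)}\le\frac{\Lambda(v^+)}{\ell(v^+)} .
\end{equation}
The constants $v^\pm=(\pm1,0)$ form such a pair, because $\ell(v^\pm)=|\Omega|(\pm1-m)$. Hence there is a real number $c^n$ between the supremum of the left-hand side of \eqref{slopes} and the infimum of the right-hand side. It satisfies $\Lambda\ge c^n\ell$ on all of $\CC$. With $\mu^n=\mu_0^n+c^n$, this reads
\begin{equation}\label{discrete}
a(u^n,v-u^n)+\int_\Omega F_0(v)-F_0(u^n)\,dx\ge\big((\mu^n,z^n)-DG(u^n),v-u^n\big)\quad\forall v\in\CC .
\end{equation}

\subsubsection{Uniform estimates}

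Taking $v=u^{n-1}$ in \eqref{min} gives $E(u^n)+\frac\tau2(\|\nabla\mu^n\|^2+\|z^n\|^2)\le E(u^{n-1})$. Summing over $n$, we find
\begin{equation}\label{est1}
\max_n\|u^n\|_\VV^2+\tau\sum_{n=1}^N\big(\|\nabla\mu^n\|^2+\|z^n\|^2\big)\le C .
\end{equation}
The number $c^n$ lies between the two quotients in \eqref{slopes} for $v^\pm=(\pm1,0)$. By \eqref{est1} and Poincar\'e's inequality for $\mu^n_0$, both quotients are bounded in modulus by $C(1+\|\nabla\mu^n\|+\|z^n\|)$. Therefore
\begin{equation}\label{est2}
\tau\sum_{n=1}^N\|\mu^n\|_{H^1}^2\le C .
\end{equation}

\subsubsection{Passing to the limit}

Let $(u_\tau,\mu_\tau,z_\tau)$ equal $(u^n,\mu^n,z^n)$ on $((n-1)\tau,n\tau]$, and let $\tilde u_\tau$ be the piecewise affine interpolant of the $u^n$. By construction, $(\tilde u_\tau,\mu_\tau,z_\tau)$ satisfies (ii) and (iii) of Definition~\ref{def:sol}, and $\|\pd_t\tilde u_\tau\|_*^2=\|\nabla\mu_\tau\|^2+\|z_\tau\|^2$. So \eqref{interp} and \eqref{est1} give
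\[
\|\tilde u_\tau(t)-\tilde u_\tau(t')\|\le C|t-t'|^{1/4},\qquad\|\tilde u_\tau(t)-u_\tau(t)\|\le C\tau^{1/4}.
\]
The embedding $\VV\subset L^2(\Omega)^2$ is compact. By the Arzel\`a--Ascoli theorem and \eqref{est1}--\eqref{est2}, along a subsequence $\tau\to0$,
\begin{align*}
\tilde u_\tau,\,u_\tau&\to u&&\text{in }L^2(\Omega)^2\text{ uniformly in }t,\text{ a.e.~in }Q,\text{ and weakly* in }L^\infty(0,T;\VV),\\
\pd_t\tilde u_\tau&\to\pd_tu&&\text{weakly in }L^2(0,T;H^1(\Omega)^*\times L^2(\Omega)),\\
(\mu_\tau,z_\tau)&\to(\mu,z)&&\text{weakly in }L^2(0,T;H^1(\Omega)\times L^2(\Omega)).
\end{align*}
The limit satisfies (ii), (iii), and all of (i) except possibly \eqref{reg}. Moreover, $u\in\KK$ a.e.~and $\|\mu\|_{L^2(Q)}\le C$.

Let $v\in L^2(0,T;\VV)$ take values in $\KK$. Insert $v(t)$ in \eqref{discrete} and integrate in time. By bounded convergence, $F_0(u_\tau)\to F_0(u)$ and $DG(u_\tau)\to DG(u)$ in $L^2(Q)$. The term $\int_0^Ta(u_\tau,u_\tau)\,dt$, which appears with a minus sign, is weakly lower semicontinuous. With $f\in L^2(Q)^2$ as in \eqref{VI2}, we obtain
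\begin{equation}\label{main}
\int_0^Ta(u,v-u)\,dt+\int_QF_0(v)-F_0(u)\,dx\,dt\ge\int_Qf\cdot(v-u)\,dx\,dt .
\end{equation}
The rest of the existence proof consists of choosing $v$ in \eqref{main}.

\subsubsection{Spatial regularity}

For $\delta>0$, let $R_\delta=(I-\delta\Delta)^{-1}$ be the Neumann resolvent, acting componentwise in the space variable. It multiplies the $k$-th coefficient by $(1+\delta\alpha_k)^{-1}$.

\begin{lem}\label{lem}
If $v\in L^2(\Omega)^2$ takes values in $\KK$, then so does $R_\delta v$, and
\[
\int_\Omega F_0(R_\delta v)\,dx\le\int_\Omega F_0(v)\,dx .
\]
\end{lem}

\begin{proof}
Test the equation $h-\delta\Delta h=g$ with $\min\{h,0\}$ and with $1$. This shows that $R_\delta$ preserves non-negativity and integrals. Since $R_\delta1=1$, we have $P(R_\delta v)=R_\delta(P(v))$ for every affine $P:\RR^2\to\RR$. The choice $P=p_i$ gives $R_\delta v\in\KK$ a.e.

On $\KK$, the function $F_0$ is the supremum of its tangent planes $P_q=\frac\theta2\sum_ip_i\ln p_i(q)$ at the rational interior points $q$. For each of these countably many $q$,
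\[
P_q(R_\delta v)=R_\delta(P_q(v))\le R_\delta(F_0(v))\quad\text{a.e.~in }\Omega.
\]
Taking the supremum over $q$ and integrating proves the claim.
\end{proof}

We take $v=R_\delta u$ in \eqref{main}. The function $w=(u-R_\delta u)/\delta$ has the coefficients $\alpha_k^\delta u_k$, where $\alpha_k^\delta=\alpha_k/(1+\delta\alpha_k)$. By Lemma~\ref{lem} the term with $F_0$ is non-positive, so
\[
S_\delta:=\int_0^T\sum_k\alpha_k^\delta\,u_k\cdot M(\alpha_k)u_k\,dt=\int_0^Ta(u,w)\,dt\le\|f\|_{L^2(Q)}\|w\|_{L^2(Q)} .
\]
Since $\alpha_k^\delta\le\min\{1+\alpha_k,1+\alpha_k^2\}$, inequality \eqref{coercive} gives $c_0\|w\|_{L^2(Q)}^2\le S_\delta$. Hence $S_\delta\le\|f\|_{L^2(Q)}^2/c_0$. Using \eqref{coercive} once more and letting $\delta\to0$, we get by monotone convergence
\[
\int_0^T\sum_k\alpha_k^2\phi_k^2+\alpha_k^3\psi_k^2\,dt\le c_0^{-2}\|f\|_{L^2(Q)}^2 .
\]
This is \eqref{reg}.

It follows that \eqref{main} holds for every $v\in L^2(0,T;H^1(\Omega)^2)$ with values in $\KK$. Indeed, apply it to $R_\delta v$, use Lemma~\ref{lem}, and note that $R_\delta v\to v$ in $L^2(0,T;H^1(\Omega)^2)$ as $\delta\to0$.

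\subsubsection{Admissibility and the variational inequality}

For $\theta=0$, inequality \eqref{main} is already the time integral of \eqref{VI2}. Let $\theta>0$. Replace $v$ in \eqref{main} by $u+\kappa(v-u)$ and divide by $\kappa\in(0,1]$. By convexity, the quotients
\[
\rho_\kappa=\frac{F_0(u+\kappa(v-u))-F_0(u)}\kappa
\]
are bounded above by the bounded function $\rho_1$, and as $\kappa\downarrow0$ they decrease to a limit $\rho$ with values in $[-\infty,\infty)$. Monotone convergence yields
\begin{equation}\label{dir}
\int_Q\rho\,dx\,dt\ge\int_Qf\cdot(v-u)\,dx\,dt-\int_0^Ta(u,v-u)\,dt>-\infty .
\end{equation}
For the barycentre $v=(0,\frac13)$ all $p_i(v)$ equal $\frac13$, and with $\ln0=-\infty$ we compute
\[
\rho=\frac\theta6\sum_{i=1}^3\ln p_i(u)-F_0(u).
\]
Each logarithm is non-positive, so \eqref{dir} forces $\ln p_i(u)\in L^1(Q)$ for $i=1,2,3$. Thus $u$ is admissible, and it lies in the interior of $\KK$ almost everywhere. For a general $v$ we then have $\rho=DF_0(u)\cdot(v-u)$, and \eqref{dir} is the time integral of \eqref{VI2}.

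In both cases we may replace $v$ by $u$ outside an arbitrary measurable set of times. Hence \eqref{VI2} holds for a.e.~$t$, and Theorem~\ref{thm}(a) is proved.\qed

\begin{remark}
The exceptional set of times can be chosen independently of $v$. We have proved \eqref{VI2} for all $v$ with values in $\KK$, so it suffices to apply it to a countable dense set of $\KK$-valued functions in $H^1(\Omega)^2$ and to use dominated convergence.
\end{remark}

\subsection{Continuous dependence and uniqueness}

Assume \eqref{A4}. Let $(u_i,\mu_i,z_i)$, $i=1,2$, be variational solutions, and denote their differences by hats. Taking $\chi=1$ in (iii) shows that $\mean{\hat\phi(t)}=\hat m$ for all $t$. Set $w=\hat u-(\hat m,0)$. By (iii) again,
\[
\frac12\frac d{dt}\|w\|_*^2=-(\hat\mu,\hat\phi-\hat m)-(\hat z,\hat\psi).
\]
Use each $u_i$ as the test function in \eqref{VI2} for the other solution, and add the two inequalities. Since $DF_0$ is monotone and $G$ satisfies \eqref{A4} with constant $L+\beta$, we get
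\[
a(\hat u,\hat u)\le(\hat\mu,\hat\phi)+(\hat z,\hat\psi)+(L+\beta)\|\hat u\|^2 .
\]
Combining these two relations with \eqref{coercive} gives
\[
\frac12\frac d{dt}\|w\|_*^2+c_0\|\hat u\|_\VV^2\le(L+\beta)\|\hat u\|^2+|\hat m|\,\|\hat\mu\|_{L^1(\Omega)} .
\]
By \eqref{interp}, $\|\hat u\|^2\le\|w\|_*\|\hat u\|_\VV+|\Omega|\hat m^2$. The inequalities of Young and Gronwall now lead to
\begin{equation}\label{gron}
\sup_{[0,T]}\|w\|_*^2+\int_0^T\|\hat u\|_\VV^2\,dt\le C\Big(\|w(0)\|_*^2+\hat m^2+|\hat m|\,\|\hat\mu\|_{L^1(Q)}\Big),
\end{equation}
where $C$ does not depend on the solutions.

For $\hat m=0$ this is \eqref{cts}. In particular $u$ is unique, and so are $z=-\pd_t\psi$ and $\nabla\mu=-\nabla\NN\pd_t\phi$. For $\hat m\ne0$, note that the left-hand side of \eqref{gron} involves only the unique functions $u_1$ and $u_2$. We may therefore take for $\mu_1$ and $\mu_2$ the potentials constructed in Section~\ref{sec:exist}, which are bounded in $L^2(Q)$ in terms of the data. As $|\hat m|<2$, estimate \eqref{cts} follows.

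It remains to show that $\mu$ is unique for $\theta>0$. Given any variational solution, let $b=p_1(u)p_2(u)$. This function lies in $L^2(0,T;H^1(\Omega))$ and is positive almost everywhere. For $\chi\in C_c^\infty(Q)$ with $|\chi|\le1$, the pairs $v=u\pm(b\chi,0)$ satisfy $p_i(v)\ge\frac12p_i(u)$ for $i=1,2,3$, so they are admissible. Inserting both in \eqref{VI} and integrating in time gives
\[
\int_Q\big(-\eps\Delta\phi+F_{,\phi}(u)+\sigma\Delta\psi-\mu\big)\,b\chi\,dx\,dt=0 .
\]
Hence $\mu=-\eps\Delta\phi+F_{,\phi}(u)+\sigma\Delta\psi$ a.e.~in $Q$, so $u$ determines $\mu$. This proves Theorem~\ref{thm}(b).\qed

\medskip
The last identity also shows that $F_{0,\phi}(u)\in L^2(Q)$, as stated in \cite[Rem.~2.2]{GLNS}.

\section{Counterexamples}\label{sec:ex}

The following examples justify the three points of Remark~\ref{rem:amend}. All of them satisfy \eqref{A1}--\eqref{A3}.

\paragraph{(i) Uniqueness can fail if $F_1$ is only of class $C^1$.}
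Let $\theta\ge0$. Since $F_0$ is smooth in the interior of $\KK$, we can choose $F_1\in C^1(\KK)$ such that near $(0,\frac12)$
\[
F(r,s)+\tfrac12\lambda\omega^4(s-\tfrac12)^2=-\tfrac43|s-\tfrac12|^{3/2}.
\]
For every $t_0\le T$ sufficiently close to $T$, the functions
\[
\phi=\mu=0,\qquad\psi=\tfrac12+(t-t_0)_+^2,\qquad z=-2(t-t_0)_+
\]
solve \eqref{CHSH} with $u_0=(0,\frac12)$ and stay in a compact subset of the interior of $\KK$. They are therefore distinct variational solutions with the same initial datum.

\paragraph{(ii) The estimate fails without a term in $\hat m$.}
Take the constant data $u_{0,1}=(\frac14,\frac12)$ and $u_{0,2}=(0,\frac12)$. The bracket on the right-hand side of \eqref{cts} vanishes. By conservation of mass, the left-hand side is at least $T|\Omega|/16$.

\paragraph{(iii) For the obstacle potential, $\mu$ need not be unique.}
Let $\theta=0$ and $F_1(r,s)=-\frac12(\lambda\omega^4+2)(s-\frac12)^2$, which is one of the polynomials considered in \cite{GLNS}. Take $u\equiv(0,1)$, $z=0$ and any constant $\mu\in[-1,1]$. The right-hand side of \eqref{VI} equals $\int_\Omega1-\eta-\mu\zeta\,dx$, which is non-negative because $|\zeta|\le1-\eta$ on $\KK$. So each such $\mu$ gives a variational solution with $u_0=(0,1)$.

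\end{document}
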